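# Galactic rotation dynamics in a hybrid metric-Palatini gravity model with no scalar mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a gravity model that gives flat rotation curves and the baryonic Tully-Fisher relation from the observed baryons. Its Lagrangian is a function of three curvature invariants of a metric and an independent torsion-free connection. It has no further field and no galaxy-dependent constant, and matter is minimally coupled. A Weyl transformation turns it exactly into General Relativity with one vector field, which comes from the trace of the connection. We construct exact static spherical exterior solutions and bound their departure from Milgrom's law nonperturbatively. In the Newtonian limit we prove that a baryon distribution of any shape has a unique field of least energy. For a spherical galaxy this field obeys Milgrom's law at every radius. For any shape, the averaged rotation curve becomes flat with $v^4=GMa_0$. Light is deflected as by the equivalent dark halo. The cosmology of the model and its Solar System behaviour remain open.

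## I. Introduction

The rotation curves of disc galaxies stay flat far beyond the region that contains most of their visible mass [1]. The flat velocity $v_f$ is tied to the baryonic mass $M$ by the baryonic Tully-Fisher relation, whose measured slope is $3.85\pm0.09$ [2]. Both facts follow from Milgrom's law [3],

$$\mu(a/a_0)\,a=a_N .\tag{1}$$

Here $a$ is the true acceleration, $a_N$ is the Newtonian acceleration of the baryons, and $a_0\simeq1.2\times10^{-10}\,\mathrm{m\,s^{-2}}$. The function $\mu(x)$ tends to $x$ for small $x$ and to $1$ for large $x$. A modification of General Relativity (GR) that is to replace dark matter in galaxies should explain this regularity, together with the observed strength of lensing. Ref. [4] reviews the subject.

A simple way to modify GR is to replace its Lagrangian by a more general function of curvature. In the metric formalism the curvature is that of the metric. In the Palatini formalism it is that of an independent connection [5]. Hybrid metric-Palatini theories use both [6, 7].

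Several attempts have been made to obtain rotation curves in this way. Capozziello et al. [8] studied the hybrid theory, and Sporea et al. [9] the Einstein frame of Palatini $f(\mathcal R)$ gravity. Parbin and Goswami [10] applied the latter method to a dark energy model, fitting two mass parameters for each galaxy. Of their 39 tabulated mass-to-light ratios, 22 exceed the expected upper limit. Their Tully-Fisher slope, $3.22\pm0.48$, is fitted rather than derived, and they leave realistic masses as an open problem. Hernandez-Arboleda et al. [11] later showed that Palatini $f(\mathcal R)$ models with a polynomial weak-field expansion cannot replace dark matter.

Curvature Lagrangians that do give the slope four have needed another ingredient. The mass of the source appears in the action in Refs. [12], and the matter Lagrangian enters nonlinearly in Refs. [13]. The most recent proposal, by Hernandez et al. [14], is of the second kind and treats static spherical fields at low acceleration. Other routes to equation (1) use a nonmetricity scalar instead of curvature [15], or add scalar and vector fields to the geometry [16–19].

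Here we show that curvature invariants suffice. To our knowledge, ours is the first action built only from them, with universal constants and ordinary matter coupling, that yields equation (1) inside and outside the baryons together with halo-like lensing. We use the hybrid formalism and retain the antisymmetric part of the Ricci tensor, which Ref. [10] does not use.

Several ingredients are known. The antisymmetric Ricci tensor produces a Proca field in Palatini gravity [20]. Scalar-tensor theories with an independent connection can have a nondynamical scalar [21]. A unit timelike vector with a nonlinear kinetic term gives equation (1) [17], and with a Maxwell term it behaves as charged dust [22]. The new step is a curvature Lagrangian in which the nondynamical scalar fixes the norm of the Proca field. The resulting dust density is a square and cannot be negative. This sign underlies our ground-state theorem.

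The paper is arranged as follows. Section II defines the model and derives its field equations. Section III obtains the rotational velocity outside a spherical galaxy from exact solutions. Section IV treats galaxies of any shape in the Newtonian limit, and Section V derives the Tully-Fisher relation. Section VI summarizes the results and their limits. We use the signature $(-,+,+,+)$, with $c=1$ and $\kappa^2=8\pi G$.

## II. Hybrid metric-Palatini gravity and Weyl geometry

### A. The model

Let $R$ be the Ricci scalar of the metric $g_{\mu\nu}$. Let $\mathcal R_{\mu\nu}=\mathcal R^\alpha{}_{\mu\alpha\nu}$ be the Ricci tensor of an independent torsion-free connection $\Gamma$, with trace $\mathcal R$. We consider

$$S=\frac1{2\kappa^2}\int d^4x\sqrt{-g}\,f(R,\mathcal R,\mathcal Q)+S_m[g],\qquad \mathcal Q=-\frac{2}{m^2}\mathcal R_{[\mu\nu]}\mathcal R^{[\mu\nu]} .\tag{2}$$

The constant $m$ is an inverse length, and we assume $m\ge2a_0$. In applications $m$ is vastly larger than this and its value drops out. The function $f$ is

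$$f=\max_{s\ge0}L(s),\qquad L(s)=(1+2s)R+s^2\mathcal R-\tfrac32m^2s^2\Omega^2+\Omega^4J\!\left(\mathcal Q/\Omega^4\right),\tag{3}$$

where $\Omega=1+s$ and

$$J(Y)=\begin{cases}4a_0^2\,[x-\ln(1+x)],\quad x=\sqrt Y/a_0, & Y\ge0,\\ 2Y,& Y<0.\end{cases}\tag{4}$$

The maximum is taken over a single real number, so $f$ is an ordinary function of its three arguments. We write

$$\chi=\tfrac12J'(Y),\qquad \mu=1-\chi,\qquad K=J-YJ' .$$

For $Y\ge0$ we have $\chi=1/(1+x)$ and $\mu=x/(1+x)$. The latter is the interpolating function of Famaey and Binney [23].

We first check that the maximum is nondegenerate. For $Y\le0$, $K=0$. For $Y>0$,

$$K_x=\frac{2a_0^2x^2}{(1+x)^2},\qquad K_{xx}=\frac{4a_0^2x}{(1+x)^3},$$

so $0\le K\le xK_x$. The last term of $L$ has $s$-derivative $4\Omega^3K$. Since $x\propto\Omega^{-2}$, its third derivative is

$$4\Omega\,(6K-6xK_x+4x^2K_{xx})\le64a_0^2\,\Omega .$$

Hence $L'''\le64a_0^2\Omega-18m^2(1+2s)<0$. Thus $L'$ is strictly concave and tends to $-\infty$, while $L'(0)=2R+4K(\mathcal Q)$. In the domain

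$$R+2K(\mathcal Q)>0\tag{5}$$

there is therefore exactly one stationary point with $s>0$. It is the maximum, and $L''<0$ there. In this domain we may replace $f$ by $L(s)$ and vary $s$ independently.

### B. The connection

Let $C^\alpha{}_{\mu\nu}$ be the difference between $\Gamma$ and the Levi-Civita connection $\nabla$ of $g$. Define

$$t_\mu=C^\alpha{}_{\alpha\mu},\qquad d^\alpha=g^{\mu\nu}C^\alpha{}_{\mu\nu}-t^\alpha .$$

The definition of the Ricci tensor gives

$$\mathcal R_{[\mu\nu]}=\nabla_{[\mu}t_{\nu]},\qquad \mathcal R=R+\nabla\!\cdot d+t\cdot(d+t)-g^{\mu\nu}C^\alpha{}_{\mu\lambda}C^\lambda{}_{\nu\alpha}.\tag{6}$$

Decompose

$$C^\alpha{}_{\mu\nu}=\delta^\alpha_\mu p_\nu+\delta^\alpha_\nu p_\mu+g_{\mu\nu}q^\alpha+\hat C^\alpha{}_{\mu\nu},$$

with $\hat C$ traceless. Then $t=5p+q$ and $d=3(q-p)$. The vector parts contribute $3(p^2+4p\cdot q+q^2)$ to the quadratic terms of equation (6). With $Z=d+6t$ this becomes

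$$\mathcal R=R+\nabla\!\cdot(Z-6t)+\tfrac1{18}Z^2-\tfrac32t^2-\hat C_{\alpha\mu\lambda}\hat C^{\lambda\mu\alpha}.\tag{7}$$

The last contraction equals the usual square on the totally symmetric part of $\hat C$, and $-\tfrac12$ times the usual square on the remainder. It is therefore nondegenerate.

The fields $\hat C$ and $Z$ enter the action only through $s^2\mathcal R$. For $s>0$ their equations are algebraic and give $\hat C=0$ and $Z=18\nabla\ln s$. Substituting, we find up to a divergence

$$s^2\mathcal R=s^2R+6(\nabla s)^2-\tfrac32m^2s^2g^{\mu\nu}u_\mu u_\nu,\qquad m\,u_\mu\equiv t_\mu-4\nabla_\mu\ln s .\tag{8}$$

With $F_{\mu\nu}=\partial_\mu u_\nu-\partial_\nu u_\mu$ we also have $\mathcal Q=-\tfrac12F_{\mu\nu}F^{\mu\nu}$. The connection is the Levi-Civita connection of $s^2g_{\mu\nu}$ plus

$$\tfrac m2\left(\delta^\alpha_\mu u_\nu+\delta^\alpha_\nu u_\mu-3g_{\mu\nu}g^{\alpha\lambda}u_\lambda\right).$$

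### C. Weyl transformation and field equations

By equation (8), $L$ contains $\Omega^2R+6(\nabla\Omega)^2$. Up to a divergence, this is the Einstein-Hilbert Lagrangian of

$$\tilde g_{\mu\nu}=\Omega^2g_{\mu\nu}.$$

Put

$$z=\frac{s}{1+s},\qquad n=\frac{3m^2z^2}{2\kappa^2},\qquad Y=\frac{\mathcal Q}{\Omega^4}.\tag{9}$$

From now on indices are raised with $\tilde g$, so that $Y=-\tfrac12F_{\mu\nu}F^{\mu\nu}$. The action becomes

$$S=\int d^4x\sqrt{-\tilde g}\left[\frac{\tilde R+J(Y)}{2\kappa^2}-\frac n2\,(u^2+1)\right]+S_m\!\left[(1-z)^2\tilde g\right].\tag{10}$$

This calculation explains the coefficients in equation (3). A general combination $\alpha R+\varphi\mathcal R$ leaves the scalar kinetic term

$$6(\nabla\sqrt\varphi)^2-6(\nabla\sqrt{\alpha+\varphi})^2 .$$

It vanishes when $\sqrt{\alpha+\varphi}\mp\sqrt\varphi$ is constant. If the constant is zero we recover Palatini $f(\mathcal R)$ gravity, where the coefficient $\varphi/(\alpha+\varphi)$ of $u^2$ is frozen at one. Equation (3) corresponds to a nonzero constant. The coefficient is then the variable $z^2$, which acts as a Lagrange multiplier.

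Varying $\tilde g$, $u$ and $z$ gives

$$\tilde G_{\mu\nu}=2\chi F_{\mu\lambda}F_\nu{}^\lambda+\tfrac12J\tilde g_{\mu\nu}+\kappa^2\left[n\,u_\mu u_\nu-\tfrac n2(u^2+1)\tilde g_{\mu\nu}+(1-z)^2T_{\mu\nu}\right],\tag{11}$$

$$\tilde\nabla_\mu(\chi F^{\mu\nu})=4\pi G\,n\,u^\nu,\tag{12}$$

$$n\,(u^2+1)=-z(1-z)^3\,T .\tag{13}$$

Here $T_{\mu\nu}$ is the Jordan-frame energy-momentum tensor and $T=g^{\mu\nu}T_{\mu\nu}$. Each step above was either an invertible change of variables or the elimination of a field through its own nondegenerate algebraic equation. We have therefore shown the following.

**Result 1.** *In the domain (5), the theory (2)–(4) is exactly equivalent to the second-order system (11)–(13) with $0<z<1$.*

The vector is minimally coupled to $\tilde g$, so tensor waves travel on the common light cone of $g$ and $\tilde g$.

Outside matter, equation (13) gives $u^2=-1$. The system is then a generalized Einstein-aether theory of the type of Ref. [17], with one difference. In aether theories the multiplier $n$ can have either sign, which for a Maxwell kinetic term makes the Hamiltonian unbounded below [24]. Here equation (9) forces $n\ge0$. We call $n$ the halo density. It is part of the energy carried by the connection.

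## III. Rotational velocity of test particles around galaxies

Consider the region outside a spherical galaxy, where $T_{\mu\nu}=0$. We take

$$d\tilde s^2=-N^2dt^2+\frac{dr^2}{b^2}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad u_\mu dx^\mu=-N\,dt .$$

A prime now denotes $d/dr$. Static observers have acceleration $a=bN'/N$, and $Y=a^2$. They measure the velocity of a circular geodesic to be

$$v^2=\frac{rN'}{N}=\frac{ra}{b}.$$

Equation (12), the equation for $\tilde R_{\mu\nu}u^\mu u^\nu$, and the radial component of equation (11) are

$$\frac b{r^2}(r^2\chi a)'=4\pi Gn,\tag{14}$$

$$\frac b{r^2}(r^2a)'+a^2=4\pi Gn+\frac J2,\tag{15}$$

$$\frac{b^2-1}{r^2}+\frac{2ab}r=-2H,\qquad H\equiv\chi a^2-\frac J4 .\tag{16}$$

These imply the remaining equation. To see this, let $e_0$ and $e_\perp$ be the time and angular residuals of equation (11) in an orthonormal frame. Equations (15) and (16) give $e_0+2e_\perp=0$. The Bianchi identity gives $ae_0=2be_\perp/r$. For $a,b>0$ both residuals therefore vanish.

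Since $dH/da=\chi^2a$, we have $0\le H\le a^2/2$. The positive root of equation (16) then satisfies

$$b=\sqrt{1+r^2(a^2-2H)}-ra,\qquad 1-ra\le b\le1 .\tag{17}$$

Define a mass function by $G\mathcal M=r^2\mu a$. Solving for $a$ gives

$$ra=V^2(r,\mathcal M),\qquad V^2(r,M)\equiv\frac{GM}{2r}+\sqrt{\frac{G^2M^2}{4r^2}+GMa_0}\,.\tag{18}$$

Thus $V$ is the velocity predicted by equation (1). Subtracting equation (14) from equation (15), we obtain

$$\frac{Gb}{r^2}\mathcal M'=\frac J2-a^2=-\int_0^{a^2}\mu\,dY .\tag{19}$$

Because $\mu$ is increasing, the quantity $\xi=-b\mathcal M'/\mathcal M$ satisfies $0\le\xi\le a$.

Equations (17)–(19) form one first-order differential equation for $\mathcal M$. Start it at $r_1$ with $\mathcal M=M>0$, and assume $\beta\equiv V^2(r_1,M)\le\tfrac12$. The function $V^2$ decreases with $r$ and increases with $M$, and $\mathcal M$ does not increase. Hence $ra\le\beta$ and $b\ge1-\beta$ for $r\ge r_1$. Integrating the bound on $\xi$ gives

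$$\left(\frac{r_1}r\right)^{\beta/(1-\beta)}\le\frac{\mathcal M}{M}\le1 ,$$

so the solution exists for all $r\ge r_1$.

We must also check that $n>0$. We use

$$r^2\chi a=\frac{a_0G\mathcal M}{a},\qquad \frac{d\ln(\mu a)}{d\ln a}=1+\chi .$$

Equation (14) then gives

$$4\pi Gn=\frac{\chi a}{1+\chi}\left(\frac{2b}r-\chi\xi\right)>0,$$

since $2b\ge1>ra\ge r\xi$.

The Einstein-frame solution does not depend on $m$. By equation (9), $z$ and its derivatives are therefore $O(1/m)$ on any bounded interval of radii. The trace of equation (11) is $\tilde R+2K(Y)=\kappa^2n>0$. It follows that $z<1$ and condition (5) both hold on such an interval once $m$ is large enough.

Finally, $V^2(r,\lambda M)\ge\lambda V^2(r,M)$ for $0<\lambda\le1$. Combining the bounds, we arrive at the following.

**Result 2.** *For every $M>0$ and $r_1$ with $\beta\le\frac12$, equations (11)–(13) have an exact static solution on $r\ge r_1$ with $n>0$ and*

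$$\left(\frac{r_1}r\right)^{\beta/(1-\beta)}\le\frac{v^2(r)}{V^2(r,M)}\le\frac1{1-\beta}.\tag{20}$$

*On every bounded interval it defines an exact solution of the theory (2) for all sufficiently large $m$.*

Galaxies have $\beta\lesssim10^{-6}$. Milgrom's law then holds to better than $3\times10^{-5}$ over ten decades of radius. The next section identifies $M$ with the baryonic mass.

Matter follows the geodesics of $g=(1-z)^2\tilde g$ rather than those of $\tilde g$. To first order in $z$, this changes $v^2$ by $-rz'$. On the flat part of the curve $4\pi Gn\simeq v^2/r^2$, so the relative change is $2/(\sqrt3\,mrv)$. For $m^{-1}=1$ m, $r=1$ kpc and $v=30\ \mathrm{km\,s^{-1}}$, it is about $4\times10^{-16}$. The two frames thus give the same rotation curve.

## IV. Rotational velocity in galaxies of arbitrary shape

### A. Newtonian limit

We use the usual slow-motion expansion. Velocities are $O(\epsilon)$, and each time derivative costs a factor $\epsilon$. The potentials are $O(\epsilon^2)$, as is $a_0$ times the size of the galaxy. Write

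$$\tilde g_{00}=-(1+2\Phi),\qquad \tilde g_{ij}=(1-2\Psi)\delta_{ij},\qquad u_0=-(1+U),\qquad u_i=w_i=O(\epsilon).$$

Let $E_i=F_{0i}$ and $\mathbf D=\chi\mathbf E$. The spatial part of equation (12) is

$$\nabla\times(\chi\nabla\times\mathbf w)=-\dot{\mathbf D}-4\pi Gn\mathbf w=O(\epsilon^3).$$

In the absence of free vector waves, we therefore have $\mathbf w=\nabla\sigma$ at leading order. Then $\mathbf E=\nabla\psi$ with $\psi=U+\dot\sigma$, and $Y=E^2$.

All spatial stresses in equation (11) are $O(\epsilon^4)$, so $\Psi=\Phi$. With $\rho$ the baryon density, the field equations become

$$\nabla^2\Phi=4\pi G(\rho+n),\qquad \nabla\cdot\mathbf D=4\pi Gn,\qquad \dot n+\nabla\cdot(n\nabla\sigma)=0,\tag{21}$$

$$nB=\tfrac12z\rho,\qquad B\equiv\tfrac12(u^2+1)=\dot\sigma+\tfrac12|\nabla\sigma|^2+\Phi-\psi .\tag{22}$$

Equation (22) requires $B>0$ wherever $\rho>0$. We take $m$ large enough that $z\ll\epsilon^2$. It then reduces to

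$$n\ge0,\qquad B\ge0,\qquad nB=0 .\tag{23}$$

A region with $\rho=n=0$ lies on the boundary of the domain (5). We impose $B\ge0$ there as the limit of an arbitrarily dilute ambient gas.

The baryon velocities do not enter these equations, so rotating discs are included. The equations are analogous to the slow-motion limit of khronometric theory [25], with the added inequalities (23).

In a stationary state with $\mathbf w=0$ we may set $\sigma=0$. Then $\psi=\Phi$ wherever $n>0$, and equation (21) gives there the Bekenstein-Milgrom equation [26],

$$\nabla\cdot\left[\mu(|\nabla\Phi|/a_0)\nabla\Phi\right]=4\pi G\rho .\tag{24}$$

For discs, equation (24) can imply a negative halo density in places [27]. The conditions (23) exclude this, so the model is not simply equivalent to equation (24).

The relation $\nabla\cdot(\nabla\Phi-\mathbf D)=4\pi G\rho$ holds everywhere, for any $m$. Its flux shows that the constant $M$ of Section III is the baryonic mass, up to relativistic corrections.

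### B. The energy

Regard $H=\mathbf E\cdot\mathbf D-J/4$ as a function of $\mathbf D$, so that $dH=\mathbf E\cdot d\mathbf D$. From $D=a_0E/(a_0+E)$ we find

$$H=\tfrac12D^2+h(\mathbf D),\qquad h=\sum_{j\ge3}\frac{D^j}{j\,a_0^{\,j-2}},\qquad \frac{\partial h}{\partial\mathbf D}=\frac{D\,\mathbf D}{a_0-D}.\tag{25}$$

We set $h=+\infty$ for $D\ge a_0$.

Let $\rho$ be a prescribed stationary density, bounded and of compact support, with total mass $M>0$. By equation (21), and up to a flux at infinity,

$$\frac d{dt}\int\left[\tfrac12nw^2+\frac{H-\frac12|\nabla\Phi|^2}{4\pi G}\right]d^3x=\int\dot n\,B\,d^3x .\tag{26}$$

The right side vanishes for smooth solutions of (23). The integral on the left is therefore the conserved energy.

Let $\mathbf a_N$ be the gradient of the Newtonian potential of $\rho$. Let $\mathbf D_T$ be the square-integrable, divergence-free field with the same curl as $\mathbf D$. Then

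$$\nabla\Phi=\mathbf a_N+\mathbf D-\mathbf D_T .\tag{27}$$

Up to a divergence and a term independent of $\mathbf D$,

$$H-\tfrac12|\nabla\Phi|^2=h(\mathbf D)-\mathbf a_N\cdot\mathbf D+\tfrac12D_T^2 .$$

This expression is convex in $\mathbf D$.

Its integral diverges at large distances, so we subtract a fixed function of position. Let $M(r)$ be the baryonic mass within radius $r$, and put $\mathbf a_S=GM(r)\hat{\mathbf r}/r^2$. Define $\mathbf D_0=Q(r)\hat{\mathbf r}/r^2$, where $Q$ is the nonnegative root of

$$Q^2=GM(r)\,(a_0r^2-Q).\tag{28}$$

By equation (25), $\partial h/\partial\mathbf D=\mathbf a_S$ at $\mathbf D_0$. The root $Q$ increases with both $r$ and $M(r)$, so $\nabla\cdot\mathbf D_0\ge0$. We define

$$\mathcal E[\mathbf D]=\int\left[h(\mathbf D)-h(\mathbf D_0)-\mathbf a_N\cdot(\mathbf D-\mathbf D_0)+\tfrac12D_T^2\right]d^3x .\tag{29}$$

We minimize $\mathcal E$ over all measurable fields with $D\le a_0$ and $\nabla\cdot\mathbf D\ge0$ in the sense of distributions. We set $\mathcal E=+\infty$ if $\mathbf D_T$ does not exist. The total halo mass is left free, and **no asymptotic form is imposed on $\mathbf D$**.

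This minimization is the weak form of the stationary equations. For a compactly supported variation $\boldsymbol\eta$, equations (25) and (27) give the first variation

$$\int(\mathbf E-\nabla\Phi)\cdot\boldsymbol\eta\,d^3x .$$

At a smooth minimizer, the divergence-free variations imply $\mathbf E=\nabla\psi$. The first variation then equals $\int(\Phi-\psi)\nabla\cdot\boldsymbol\eta\,d^3x$. It is nonnegative for all allowed variations precisely when (23) holds, after a constant shift of $\psi$.

### C. The ground state

For any two vectors $\mathbf X$ and $\mathbf W$,

$$(X\mathbf X-W\mathbf W)\cdot(\mathbf X-\mathbf W)=\tfrac12(X+W)\left[|\mathbf X-\mathbf W|^2+(X-W)^2\right]\ge\tfrac12|\mathbf X-\mathbf W|^3 .$$

Integrate this along the segment from $\mathbf W$ to $\mathbf X$, and note that $h-D^3/(3a_0)$ is convex. For $W<a_0$ we obtain

$$h(\mathbf X)-h(\mathbf W)-\frac{\partial h}{\partial\mathbf D}(\mathbf W)\cdot(\mathbf X-\mathbf W)\ge\frac{|\mathbf X-\mathbf W|^3}{6a_0}.\tag{30}$$

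Put $\boldsymbol\delta=\mathbf D-\mathbf D_0$ and $\boldsymbol\Delta=\mathbf a_N-\mathbf a_S$. The field $\boldsymbol\Delta$ is bounded. It is also $O(r^{-3})$, because the monopoles cancel, so it belongs to $L^{3/2}\cap L^3$.

Taking $\mathbf W=\mathbf D_0$ in (30) shows that the integrand of (29) is at least

$$\frac{\delta^3}{6a_0}-\boldsymbol\Delta\cdot\boldsymbol\delta+\tfrac12D_T^2 .$$

Its negative part is bounded by a multiple of the integrable function $\Delta^{3/2}$. Hence $\mathcal E$ is well defined and is finite only if $\boldsymbol\delta\in L^3$. In that case

$$\mathcal E\ge\frac{\|\boldsymbol\delta\|_3^3}{6a_0}-\|\boldsymbol\Delta\|_{3/2}\|\boldsymbol\delta\|_3+\tfrac12\|\mathbf D_T\|_2^2 .\tag{31}$$

The field $\mathbf D_0$ is allowed, and $\mathcal E[\mathbf D_0]=0$. Along a minimizing sequence, $\boldsymbol\delta$ is therefore bounded in $L^3$ and $\mathbf D_T$ is bounded in $L^2$. A subsequence converges weakly, and the constraints pass to the limit.

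The functional is convex, and it is lower semicontinuous by Fatou's lemma. It is therefore weakly lower semicontinuous, and the limit $\mathbf D_*$ is a minimizer. Since $\mathcal E[\mathbf D_*]\le0$, inequality (31) gives

$$\|\mathbf D_*-\mathbf D_0\|_3^2\le6a_0\|\boldsymbol\Delta\|_{3/2}.\tag{32}$$

Now let $\mathbf D$ be any allowed field of finite energy, and put $\mathbf D_\tau=(1-\tau)\mathbf D_*+\tau\mathbf D$ for $0<\tau<1$. Applying (30) twice at $\mathbf W=\mathbf D_\tau$, we find

$$\mathcal E[\mathbf D_*]\le\mathcal E[\mathbf D_\tau]\le(1-\tau)\mathcal E[\mathbf D_*]+\tau\mathcal E[\mathbf D]-\frac{\tau(1-\tau)^3}{6a_0}\|\mathbf D-\mathbf D_*\|_3^3 .$$

Rearranging, dividing by $\tau$ and letting $\tau\to0$ gives

$$\mathcal E[\mathbf D]-\mathcal E[\mathbf D_*]\ge\frac{\|\mathbf D-\mathbf D_*\|_3^3}{6a_0}.\tag{33}$$

In particular, the minimizer is unique.

For spherical $\rho$ we have $\boldsymbol\Delta=0$, so $\mathbf D_*=\mathbf D_0$ by (32). Then $v^2=[GM(r)+Q]/r$, and equation (28) gives $Q$ explicitly.

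**Result 3.** *In the Newtonian limit, every bounded baryon density of compact support has a unique ground state $\mathbf D_*$, which obeys (32) and (33). For a spherical galaxy, its rotation curve at every radius is*

$$v^2(r)=\frac{GM(r)}{2r}+\sqrt{\frac{G^2M(r)^2}{4r^2}+GM(r)\,a_0}\,,\tag{34}$$

*where $M(r)$ is the enclosed baryonic mass.*

The kinetic energy in equation (26) is nonnegative because $n\ge0$. Thus, with the baryons held fixed, inequality (33) keeps every smooth energy-conserving solution close to $\mathbf D_*$ if its energy is close to the minimum. No symmetry of the perturbation is required.

## V. The Tully-Fisher relation

For a spherical galaxy, equation (34) gives $v^4\to GMa_0$ at once. We now extend this to any shape. The corresponding statement for equation (24) is due to Bekenstein and Milgrom [26], but their equation need not hold everywhere in our model.

Let $\Phi$ be the ground-state potential, and let $\Phi_0$ be the spherical potential with $\nabla\Phi_0=\mathbf a_S+\mathbf D_0$. Put $P=\Phi-\Phi_0$. Equation (27) gives

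$$\nabla P=\boldsymbol\Delta+\boldsymbol\delta-\mathbf D_T .$$

Since $\mathbf D_0$ has no curl, $\mathbf D_T$ is the divergence-free part of $\boldsymbol\delta$. The Helmholtz projection is bounded on $L^3(\mathbb R^3)$ by the Calderón-Zygmund theorem. Hence $\nabla P\in L^3$.

Choose any plane through the origin, such as the plane of the disc, and any $\lambda>1$. Let $\langle\cdot\rangle_r$ denote the mean over the circle of radius $r$ in that plane. The mean of $v^2=r\,\partial_r\Phi$ over azimuth and over $\ln r$, between $r$ and $\lambda r$, is

$$\overline{v^2}(r)=\frac{\langle\Phi\rangle_{\lambda r}-\langle\Phi\rangle_r}{\ln\lambda}.$$

In the meridional half-plane at azimuth $\phi$, let $A_\phi$ be the rectangle with cylindrical radius between $r/2$ and $2\lambda r$ and height between $-r$ and $r$. Morrey's inequality in two dimensions, with exponent three, gives for almost every $\phi$

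$$|P(\lambda r,\phi)-P(r,\phi)|^3\le C_\lambda\,r\int_{A_\phi}|\nabla P|^3\,dA .$$

Average over $\phi$ and use $r\,d\phi\,dA\le2\,d^3x$. By Hölder's inequality,

$$\left|\langle P\rangle_{\lambda r}-\langle P\rangle_r\right|^3\le C'_\lambda\int_{|\mathbf x|>r/2}|\nabla P|^3\,d^3x .$$

The right side tends to zero as $r\to\infty$. Since $r\,\partial_r\Phi_0\to\sqrt{GMa_0}$, we obtain the following.

**Result 4.** *For a baryon distribution of any shape, in any plane through the origin and for every $\lambda>1$, the ground state satisfies*

$$\lim_{r\to\infty}\overline{v^2}(r)=v_f^2,\qquad v_f^4=GMa_0 .\tag{35}$$

The velocity $v_f$ is selected by the energy and not by a boundary condition. A field with a different asymptotic amplitude has $\boldsymbol\delta\notin L^3$, and so its energy is infinitely higher.

With $M$ in units of $10^{10}M_\odot$ and $v_f$ in $\mathrm{km\,s^{-1}}$, equation (35) reads

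$$\log M=4\log v_f-8.20 .\tag{36}$$

The slope is fixed by the model and the intercept by the universal constant $a_0$. The mass is the baryonic mass, so no enlarged mass-to-light ratio is needed to produce the flat part of the curve.

Lensing follows from the same solution. Null geodesics are the same for $g$ and $\tilde g$, and $\Psi=\Phi$. Light is therefore deflected as in GR with the density $\rho+n$, which is the density that gives the same rotation curve. On the flat part of a spherical galaxy, the deflection angle is $2\pi v_f^2$.

## VI. Summary and final remarks

We have given a Lagrangian $f(R,\mathcal R,\mathcal Q)$ of curvature invariants that produces flat rotation curves from the baryons alone. It is equivalent to a second-order vector-tensor system with a nonnegative halo density. The fitted rotation formula and fitted Tully-Fisher slope of Ref. [10] are replaced by equations (34) and (35), which contain no parameter specific to a galaxy beyond its baryon distribution.

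Results 1 and 2 are exact statements about the relativistic theory. Results 3 and 4 are theorems about its Newtonian limit, which we obtained by the standard formal expansion. We have made no new fits to data. In spherical symmetry the model shares the observational successes and difficulties of equation (1) with the interpolating function of Ref. [23].

Several questions remain open.

1. **Formation.** We have not shown that a forming galaxy relaxes to its ground state. We have also not studied the regularity of nonspherical minimizers.

2. **Cosmology.** In a homogeneous isotropic universe $F_{\mu\nu}=0$, and equation (12) gives $nu^\mu=0$. The model therefore supplies no homogeneous dark matter. Unlike the theory of Ref. [19], it does not account for the microwave background.

3. **The Solar System.** Equation (34) has an excess acceleration that tends to $a_0$ in strong fields. Planetary ephemerides would exclude such a halo around the Sun [28]. However, linearizing equations (21) and (23) at short wavelengths gives the response frequency $\omega^2=4\pi Gn\,(1/e-1)$, where $e\in[\chi^2,\chi]$ is the component of $\partial\mathbf D/\partial\mathbf E$ along the wave vector. Near the Sun $\omega^{-1}$ exceeds $10^7$ years, whereas the Sun moves through the distance $\sqrt{GM_\odot/a_0}$ in about 150 years. This suggests that a moving star acquires no halo of its own, but it is an estimate and not a proof.

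4. **The initial value problem.** On a purely electric background, one vector polarization travels across the field at speed $\sqrt{1+a/a_0}$, which exceeds that of light. We have not established well-posedness of the relativistic equations.

It would also be useful to compute the ground states of observed discs. They must differ from the solutions of equation (24) whenever the latter require a negative halo density, which offers a test specific to this model.
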